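\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}

\title{\bf Captured dark matter in galactic center neutron stars:\\ a lower bound on the signal and limits up to $10^{11}$ GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark matter captured by neutron stars near the galactic center can produce neutrinos and photons through long-lived mediators. We derive an analytic lower bound on the capture rate for an NFW halo that is compressed by the baryons and heated by the stars. For ten billion years of heating by solar-mass stars, the bound is more than 30 times the NFW rate behind the original TeV--PeV neutrino forecast. That forecast corresponds to less than one event in $10\,{\rm km^3\,yr}$ for every profile it considers. The new bound and through-going muons together raise its NFW event yield more than sixtyfold. We also obtain exclusions from published Pierre Auger data. For a Moore profile, and mediators decaying to $\gamma\gamma$, $b\bar b$ or $W^+W^-$, they cover mass windows between $5\times10^{9}$ and $10^{11}$ GeV. For point-like nucleons, the best limits are 20--150 times stronger than spin-independent direct detection and over $10^6$ times stronger than spin-dependent direct detection.
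\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Indirect searches for dark matter (DM) work best where something has gathered the particles together. Stars do this when DM scatters in their interiors and loses enough energy to remain bound \cite{Press,Gould}. A neutron star (NS) is opaque for cross-sections as small as $10^{-45}\,{\rm cm^2}$, and it can stop very heavy particles through repeated collisions \cite{Bramante}.

If the trapped particles annihilate into a long-lived mediator, their energy leaves the star and reappears as neutrinos or photons. Leane, Linden, Mukhopadhyay and Toro \cite{Leane} proposed the NS population of the galactic center as such a source and derived $\gamma$-ray limits on TeV-scale DM. Bose, Maity and Ray \cite{BMR} turned to neutrinos. By equating signal and background in a gigaton detector, they forecast a reach in spin-independent (SI) and spin-dependent (SD) scattering for masses from about 10 TeV to 10 PeV. Nguyen and Tait \cite{NT} compared the flux with galactic plane and diffuse neutrino data, and Acevedo et al.\ \cite{Acevedo} treated inelastic DM. Recently Nguyen and Tanin \cite{Tanin} showed that the time-averaged signal of ultraheavy DM survives at very small annihilation cross-sections, and discussed its detectability for decays to photon or neutrino pairs.

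Refs.\,\cite{Leane,BMR,NT,Acevedo} extrapolate a fixed halo profile into the central parsecs, where gravity is dominated by stars and Sgr A$^*$. The growth of these components compresses the DM \cite{Blumenthal,GS}, while encounters with stars heat it \cite{GP,Merritt,VZ}. The competition is usually followed numerically.

In this paper we bound its outcome analytically. The bound needs only an upper limit on the heating rate, and holds for any slow assembly history. We then replace the signal-to-background criterion by event counts. Finally, we use air shower data to exclude cross-sections at masses up to four decades above the range of \cite{BMR}. We claim no priority for the idea of an ultraheavy two-photon signal, and we have not compared our two-photon numbers with those of \cite{Tanin}. To our knowledge the lower bound and the $b\bar b$ and $W^+W^-$ exclusions are new.

Section \ref{sec:capture} sets up the capture rate and section \ref{sec:bound} derives the lower bound. The fluxes are given in section \ref{sec:flux}. Sections \ref{sec:nu} and \ref{sec:auger} deal with neutrino telescopes and air shower data, and section \ref{sec:conclusion} contains our conclusions.

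\section{Dark matter capture in galactic center neutron stars}
\label{sec:capture}

We keep the benchmark of \cite{BMR}: stars with $M=1.5\,M_\odot$ and $R=10$ km, at a distance $D=8.3$ kpc. Their number density is the fit \cite{Leane} to the ``Fiducial$\times10$'' model of \cite{Generozov},
\begin{equation}
n_{\rm NS}=\begin{cases}5.98\times10^3\,r^{-1.7}\ {\rm pc^{-3}}, & 0.1<r<2,\\ 2.08\times10^4\,r^{-3.5}\ {\rm pc^{-3}}, & r>2.\end{cases}
\end{equation}
Galactocentric radii are in pc, and numerical integrals run over $0.1<r<10$. We model the present potential by
\begin{equation}
\label{eq:pot}
\Phi=-\frac{GM_\bullet}{r}+v_0^2\ln r,\qquad M_\bullet=4.3\times10^6M_\odot,\quad v_0=100\ {\rm km/s}.
\end{equation}
The isotropic Jeans equation gives a tracer with density $\propto r^{-\gamma}$ the squared dispersion $GM_\bullet/[(1+\gamma)r]+v_0^2/\gamma$. Since $n_{\rm NS}$ falls at least as fast as $r^{-1.7}$, its one-dimensional dispersion obeys
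\begin{equation}
\label{eq:jeans}
\sigma_*^2\le \frac{GM_\bullet}{2.7\,r}+\frac{v_0^2}{1.7}.
\end{equation}

Each star is taken to have uniform density. With $B=-g_{tt}$ and $c=1$, the surface and central values are $B_R=1-2GM/R=0.557$ and $\sqrt{B_0}=(3\sqrt{B_R}-1)/2=0.6195$. A slow particle strikes the star if its specific angular momentum $j$ is below $j_m$, where $j_m^2=R^2(1-B_R)/B_R$. At relative speed $u$ this is a cross-section $\pi j_m^2/u^2$. Let $f$ be the DM mass density in phase space and $f_{\rm NS}$ the NS number density in phase space. The total capture rate is
\begin{equation}
\label{eq:J}
C_{\rm tot}=\frac{\pi j_m^2}{m_\chi}\,P\,\J,\qquad \J=\int d^3x\,d^3v\,d^3v_*\,\frac{f\,f_{\rm NS}}{|{\bf v}-{\bf v}_*|},
\end{equation}
where $P\le1$ is the captured fraction of the incident particles.

As in \cite{BMR}, the DM scatters isotropically on free nucleons at rest with a constant cross-section $\sigma_{\chi n}$, either SI or SD. Define $\sigma_{\rm sat}=\pi R^2m_n/M=1.76\times10^{-45}\,{\rm cm^2}$ and $\tau=1.5\,\sigma_{\chi n}/\sigma_{\rm sat}$. The variable $y=(1-j^2/j_m^2)^{1/2}$ is distributed as $2y\,dy$. Appendix \ref{app:path} shows that the path inside the star is at least $2Ry$ long, so the mean number of collisions is at least $\tau y$. For $m_\chi\gg m_n$, a collision lowers the energy at infinity by an amount uniform between zero and $2m_n(1-B)/\sqrt B$. This endpoint is at least $2\epsilon$, where
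\begin{equation}
\epsilon=m_n(1-B_R)/\sqrt{B_R}=0.558\ {\rm GeV}.
\end{equation}

Suppose the relative velocities are Maxwellian with one-dimensional dispersion $s$. Then $\langle1/u\rangle=\sqrt{2/\pi}/s$, and the incident speeds are distributed as $u\,e^{-u^2/2s^2}du$. A total loss $\Delta$ therefore captures a fraction $1-e^{-\Delta/m_\chi s^2}$. Averaging over the uniform losses, the Poisson number of collisions and $y$ gives
\begin{equation}
\label{eq:P}
P\ge p(z)\equiv\int_0^12y\,(1-e^{-zy})\,dy=1-\frac{2\,[1-(1+z)e^{-z}]}{z^2},
\end{equation}
\begin{equation}
z=\tau\left[1-\frac{1-e^{-\lambda}}{\lambda}\right],\qquad \lambda=\frac{2\epsilon}{m_\chi s^2}.
\end{equation}
This closed form plays the role of the multi-scatter series of \cite{Bramante}. For heavy DM, $z=\tau\epsilon/(m_\chi s^2)$.

Near the center, the NFW and Moore profiles of \cite{BMR} are $4986\,r^{-1}$ and $4.99\times10^5\,r^{-3/2}$ in ${\rm GeV/cm^3}$. That work uses a constant $s=220/\sqrt3$ km/s. In units of ${\rm GeV\,cm^{-3}}({\rm km/s})^{-1}$, which we use for $\J$ throughout, its inputs give
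\begin{equation}
\label{eq:old}
\J^{\rm old}_{\rm NFW}=7.5\times10^6,\qquad \J^{\rm old}_{\rm Moore}=9.4\times10^8.
\end{equation}

For our Moore benchmark we instead add the DM Jeans dispersion to Eq.\,\eqref{eq:jeans}, obtaining $s^2=(14250/r+12550)\,({\rm km/s})^2$. We divide the cluster into the three zones of Table \ref{tab:zones} and use the weighted mean of $s^2$ in each. This gives
\begin{equation}
\J_{\rm Moore}=5.63\times10^8.
\end{equation}
The averaging underestimates both the saturated rate and the rate for heavy DM, because each is convex in $s^2$. Indeed, with $\eta\propto s^{-2}$, the second derivative of $(1-e^{-\eta})/s$ with respect to $s^2$ is $s^{-5}[\frac34(1-e^{-\eta})+(3\eta-\eta^2)e^{-\eta}]>0$.

\begin{table}[t]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline
Zone & $\int n_{\rm NS}\,r^{-3/2}dV$ & $\langle1/r\rangle$ & $s$ (km/s) & Share of $\J$\\
\hline\hline
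$0.1$--$0.5$ & $1.639\times10^5$ & 5.18 & 294 & 0.394\\
$0.5$--$2$ & $1.045\times10^5$ & 1.116 & 169 & 0.438\\
$2$--$10$ & $3.14\times10^4$ & 0.344 & 132 & 0.168\\
\hline
\end{tabular}
\caption{Radial zones for the Moore profile. Averages carry the weight $n_{\rm NS}\,r^{-3/2}$.}
\label{tab:zones}
\end{table}

\section{Lower bound on the capture rate for an NFW halo}
\label{sec:bound}

In this section the NFW profile describes the halo before the baryons settle. We work in the standard spherical, isotropic Fokker--Planck model. The baryons assemble slowly at the center of the halo, and we neglect the loss of DM to the black hole or to annihilation.

Let $h(\E)$ be the phase-space volume with specific energy below $\E$, and let $g=dh/d\E$. A slow change of the potential conserves $h$, and DM particles feel no dynamical friction. The evolution is therefore \cite{Vasiliev}
\begin{equation}
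\label{eq:FP}
\partial_tf=\partial_h(\mathcal D\,\partial_hf),\qquad \mathcal D=16\pi^2G^2m_*\ln\Lambda\;g\int f_*(\E')\min(h,h')\,d\E',
\end{equation}
with no flux at $h=0$. Here $f_*$ is the phase-space mass density of all the stars and $m_*$ is their effective mass. Our only assumption on the heating is
\begin{equation}
\label{eq:kappa}
\mathcal D(h,t)\le9\kappa\,h^{4/3}
\end{equation}
for some constant $\kappa$.

To fix a benchmark for $\kappa$, define $r_\E$ by $\Phi(r_\E)=\E$. A singular isothermal cluster has $h=12.70\,v_0^3r_\E^3$ and $f_*=(4\pi^{5/2}Gv_0r_\E^2)^{-1}$. In that case $g=3h/v_0^2$ and the integral in Eq.\,\eqref{eq:FP} is $\frac32v_0^2f_*h$. Eq.\,\eqref{eq:kappa} is then an equality, with $\kappa=6.14\,Gm_*v_0\ln\Lambda$. Taking $m_*=M_\odot$ and $\ln\Lambda=15$, we adopt $\kappa_0=40\,{\rm pc\,(km/s)^3}$ acting for $t_0=10$ Gyr. Stronger heating, for example by stellar black holes, is covered by a larger $\kappa$.

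\paragraph{Initial state.} The cusp $\rho=A/r$ has potential $g_0r$, with $g_0=2\pi GA=3.55\,({\rm km/s})^2/{\rm pc}$. Integration over velocities shows that its distribution function is $3Ag_0\,\E^{-5/2}/(8\sqrt2\pi)$ and that $h=7.562\,\E^{9/2}/g_0^3$. Hence
\begin{equation}
f(h,0)=c_0h^{-5/9},\qquad c_0=0.2597\,Ag_0^{-2/3}=557,
\end{equation}
in units built from ${\rm GeV/cm^3}$, pc and km/s.

\paragraph{Maximal heating.} If Eq.\,\eqref{eq:kappa} is an equality, the substitution $\xi=h^{1/3}$ turns Eq.\,\eqref{eq:FP} into the radial heat equation $\partial_tf=\kappa\,\xi^{-2}\partial_\xi(\xi^2\partial_\xi f)$. Convolving $c_0\xi^{-5/3}$ with the heat kernel gives
\begin{equation}
\label{eq:fk}
f_\kappa=f_0\;{}_1F_1\!\left(\tfrac56;\tfrac32;-\frac{h^{2/3}}{4\kappa t}\right),\qquad f_0=\frac{\Gamma(2/3)}{\Gamma(3/2)}\,\frac{c_0}{(4\kappa t)^{5/6}}.
\end{equation}
By Euler's integral, ${}_1F_1(\frac56;\frac32;-X)$ is the average of $e^{-X\beta}$ over a beta distribution with mean $\langle\beta\rangle=5/9$. So $f_\kappa$ decreases with $h$, and Jensen's inequality gives
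\begin{equation}
\label{eq:exp}
f_\kappa\ge f_0\exp\left(-\frac{5h^{2/3}}{36\kappa t}\right).
\end{equation}
For the benchmark, $4\kappa_0t_0=1.636\times10^6$ and $f_0=5.64\times10^{-3}$.

\paragraph{Comparison with any other history.} Following the mixing arguments of \cite{THL}, consider the cumulative mass $\mathcal M(h)=\int_0^hf\,dh'$. It obeys $\partial_t\mathcal M=\mathcal D\,\partial_h^2\mathcal M$. The cumulative mass $\mathcal M_\kappa$ of $f_\kappa$ is concave, so
\begin{equation}
\partial_t\mathcal M_\kappa=9\kappa h^{4/3}\partial_h^2\mathcal M_\kappa\le\mathcal D\,\partial_h^2\mathcal M_\kappa .
\end{equation}
For any $\delta>0$, the function $\mathcal M-\mathcal M_\kappa+\delta h$ is thus a supersolution. It is non-negative at $t=0$ and at $h=0$. It is also non-negative at large $h$, since $\mathcal M_\kappa$ grows only as $h^{4/9}$. The maximum principle, followed by $\delta\to0$, gives $\mathcal M\ge\mathcal M_\kappa$ everywhere.

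This does not imply $f\ge f_\kappa$, but it is enough to order the capture rates. For isotropic distributions, the angular average of $1/|{\bf v}-{\bf v}_*|$ is $1/\max(v,v_*)$. Using $d^3v=4\pi v\,d\E$ and $g=4\pi\int v\,d^3x$, Eq.\,\eqref{eq:J} for the whole cluster becomes
\begin{equation}
\J=4\pi\iint f(\E)\,f_{\rm NS}(\E')\,g\big(\min(\E,\E')\big)\,d\E\,d\E'=\int\omega(h)\,d\mathcal M(h),
\end{equation}
\begin{equation}
\omega(h)=4\pi\int\frac{f_{\rm NS}(h')\,dh'}{g\big(\max(h,h')\big)}.
\end{equation}
In any potential $g$ increases with energy, so $\omega$ is non-increasing, and it vanishes at large $h$. Therefore $\J=\int\mathcal M\,(-d\omega)$, which yields
\begin{equation}
\label{eq:order}
\J[f]\ge\J[f_\kappa].
\end{equation}
Among all histories that obey Eq.\,\eqref{eq:kappa}, the explicit solution \eqref{eq:fk} gives the smallest saturated capture rate.

\paragraph{Evaluation.} The Newtonian potential of a uniform ball shows that
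\begin{equation}
\label{eq:ball}
\int_{v<v_m}\frac{d^3v}{|{\bf v}-{\bf v}_*|}\ge2\pi\left(v_m^2-\frac{v_*^2}{3}\right).
\end{equation}
This is an equality for $v_*\le v_m$. For $v_*>v_m$ it follows from $2v_m^3+v_*^3\ge3v_m^2v_*$. We write $f_\kappa$ as a superposition of such balls, average over the stars with $\langle v_*^2\rangle=3\sigma_*^2$, and drop the balls for which the result is negative. This gives
\begin{equation}
\label{eq:U}
\J[f_\kappa]\ge4\pi\int dV\,n_{\rm NS}\int_{U(r)}^\infty f_\kappa\,d\E,\qquad U=-0.815\,\frac{GM_\bullet}{r}+v_0^2(\ln r+0.294),
\end{equation}
where $U\ge\Phi+\sigma_*^2/2$ by Eq.\,\eqref{eq:jeans}.

The inner integral is convex in $U$, so we may replace $U$ by its mean over any group of stars. We use two groups:
\begin{itemize}
\item The $1.394\times10^5$ stars at $0.1<r<2$ have $\langle1/r\rangle=1.312$ and $\langle\ln r\rangle=-0.014$, so $\langle U\rangle=-1.697\,v_0^2$.
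\item The $2.044\times10^5$ stars at $2<r<10$ have $\langle1/r\rangle=0.2745$ and $\langle\ln r\rangle=1.391$, so $\langle U\rangle=1.271\,v_0^2$.
\end{itemize}
Next, $h^{2/3}$ is proportional to the $L^{3/2}$ norm of $\E-\Phi$ on $r<r_\E$. Minkowski's inequality, applied to the two terms of Eq.\,\eqref{eq:pot}, gives
\begin{equation}
h^{2/3}\le9.49\,GM_\bullet r_\E+5.45\,v_0^2r_\E^2 .
\end{equation}
Eq.\,\eqref{eq:exp} then reads $f_\kappa/f_0\ge\exp(-0.0596\,r_\E-0.0185\,r_\E^2)$, which is listed in Table \ref{tab:steps}.

\begin{table}[t]
\centering
\begin{tabular}{||l|ccccccc||}
\hline
$r_\E$ & 1.5 & 2 & 3 & 4 & 5 & 7 & 9\\
\hline\hline
$\E/v_0^2$ & $-0.827$ & $-0.232$ & 0.482 & 0.924 & 1.240 & 1.682 & 1.992\\
$f_\kappa/f_0\ge$ & 0.877 & 0.824 & 0.708 & 0.586 & 0.467 & 0.266 & 0.130\\
\hline
\end{tabular}
\caption{Lower bounds on the maximally heated distribution for $\kappa t=\kappa_0t_0$.}
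\label{tab:steps}
\end{table}

On each interval of the table we use the value at its upper end, and we discard energies above the last entry. The inner integral in Eq.\,\eqref{eq:U} is then at least $2.32\,f_0v_0^2$ for the first group and $0.149\,f_0v_0^2$ for the second. A larger $\kappa t$ rescales $f_0$ and only increases the exponential in Eq.\,\eqref{eq:exp}. Together with Eq.\,\eqref{eq:order}, we obtain
\begin{equation}
\label{eq:floor}
\boxed{\ \J_{\rm NFW}\ge2.5\times10^8\left(\frac{\kappa t}{\kappa_0t_0}\right)^{-5/6}\quad\text{for }\kappa t\ge\kappa_0t_0.\ }
\end{equation}

At the benchmark this is 33 times the NFW value in Eq.\,\eqref{eq:old}. Five times stronger heating still leaves a factor above 8. The bound scales only as $A^{1/3}$, so the normalisation of the initial halo matters little. The NFW and Moore rates in Eq.\,\eqref{eq:old} differ by a factor 125, whereas the benchmark bound is within a factor 2.3 of our Moore rate.

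\section{Neutrino and photon fluxes from captured DM}
\label{sec:flux}

We assume that the captured particles settle at the center of the star and annihilate through $\chi\chi\to YY$ at the mean rate $C_{\rm tot}/2$. This holds in equilibrium, and also as a time average when heavy DM annihilates in recurrent bursts \cite{Tanin}. The mediators escape without scattering. We take their decay length to satisfy $10^{15}\,{\rm cm}\ll L\ll D$, so that photons are produced far outside the magnetosphere.

Gravitational redshift leaves each mediator with energy $E_Y=\sqrt{B_0}\,m_\chi$. The energy flux at the Earth is $PF$, where $F=\sqrt{B_0}\,\pi j_m^2\J/(4\pi D^2)$. For our benchmarks,
\begin{equation}
\label{eq:F}
F_{\rm NFW}\ge0.42\ {\rm eV\,cm^{-2}s^{-1}},\qquad F_{\rm Moore}=0.95\ {\rm eV\,cm^{-2}s^{-1}}.
\end{equation}
The flux formula of \cite{BMR} has no redshift factor. With Eq.\,\eqref{eq:old} it gives $0.020$ and $2.6$ in the same units.

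Let $dN_0/dx_0$ be the spectrum of one decay at rest, with $x_0=2E/m_Y$. For $m_Y\ll E_Y$ and isotropic decays, the boosted spectrum is \cite{Elor}
\begin{equation}
\label{eq:spec}
E^2\frac{d\phi}{dE}=PF\,x^2\int_x^1\frac{dx_0}{x_0}\frac{dN_0}{dx_0},\qquad x=\frac{E}{E_Y}.
\end{equation}
For $Y\to\nu\bar\nu$ or $\gamma\gamma$ this equals $2PFx^2$ at $x<1$. Muon neutrinos carry one third of the neutrino flux.

\section{Detection prospects at $\nu$ detectors}
\label{sec:nu}

A signal that equals the background need not be observable, since both may be far below one event. If $N$ signal events are expected, the Poisson likelihood ratio of signal plus background to background alone is at least $e^{-N}$ for every data set. A 90\% CL test excludes a true signal with probability at most $0.1$. With background alone, it therefore excludes that signal with probability at most $0.1\,e^N$. Any median sensitivity requires
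\begin{equation}
\label{eq:ln5}
N\ge\ln5=1.61.
\end{equation}

Above 100 GeV, the charged-current cross-section averaged over $\nu$ and $\bar\nu$ satisfies $\sigma_{\rm CC}/E\le5.1\times10^{-39}\,{\rm cm^2/GeV}$ \cite{Gandhi}. A cubic kilometre of water holds $6.0\times10^{38}$ nucleons. For any mass and decay channel, the number of contained muon-neutrino tracks thus obeys
\begin{equation}
N\le0.33\,\frac{VT}{10\ {\rm km^3\,yr}}\;\frac{F}{{\rm eV\,cm^{-2}s^{-1}}}.
\end{equation}
In $10\,{\rm km^3\,yr}$, the saturated fluxes of \cite{BMR} give $N<0.9$ for Moore and $N<0.007$ for NFW, even with perfect efficiency. Its other profiles give less. By Eq.\,\eqref{eq:ln5}, none of its sensitivity curves can be reached with that event sample and exposure.

We now combine Eq.\,\eqref{eq:F} with the standard through-going muon sample. We keep the conventions $E_\mu=0.6E$ and an Earth transmission of one half \cite{BMR}, and require muons to arrive with at least 10 TeV. In the continuous-loss approximation, a neutrino yields such a muon with probability
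\begin{equation}
Q(E)=N_A\,\sigma_{\rm CC}(E)\times2.5\times10^5\,{\rm g\,cm^{-2}}\,\ln\frac{0.6E+0.5\ {\rm TeV}}{10.5\ {\rm TeV}}.
\end{equation}
We interpolate by power laws between $\sigma_{\rm CC}=(0.38,\,1.85,\,6.2)\times10^{-34}\,{\rm cm^2}$ at $10$, $100$ and $1000$ TeV \cite{Gandhi}. In units of $10^{-10}\,{\rm GeV^{-1}}$, this gives $Q/E=1.7,\,3.7,\,4.5,\,4.9$ at $25,\,50,\,75,\,100$ TeV, and $4.8,\,4.4,\,4.0,\,3.8$ at ten times those energies. The mean of $Q/E$ with weight $2x\,dx$ is therefore about 4 or slightly more for $E_Y=0.1$--$1$ PeV. For $m_\chi=0.16$--$1.6$ PeV we find
\begin{equation}
N\simeq0.021\,P\,\frac{\mathcal A}{\rm km^2\,yr}\,\frac{F}{{\rm eV\,cm^{-2}s^{-1}}},
\end{equation}
where $\mathcal A$ is the detector area times the time the source spends below the horizon.

At saturation the NFW halo now gives at least $8\times10^{-3}$ events per ${\rm km^2\,yr}$. At the same masses the mean of $\sigma_{\rm CC}/E$ in the calculation of \cite{BMR} is below $2\times10^{-39}\,{\rm cm^2/GeV}$, which gives at most $1.3\times10^{-4}$ contained events per ${\rm km^3\,yr}$. For a kilometre-sized detector the yield rises by a factor above 60. A factor 21 comes from the flux and the rest from the event sample.

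Collecting $2.3$ events at saturation takes about $260\,{\rm km^2\,yr}$ at the NFW bound and $120\,{\rm km^2\,yr}$ for Moore. With $300\,{\rm km^2\,yr}$ and the Moore profile, Eq.\,\eqref{eq:P} gives $2.3$ events at $\sigma_{\chi n}\simeq1.0\times10^{-45}\,{\rm cm^2}$ for $m_\chi=0.16$ PeV. Such exposures call for one or two decades with a telescope like the proposed $30\,{\rm km^3}$ HUNT \cite{HUNT}.

The diffuse background is small at these exposures. In ${\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$, we approximate the atmospheric $E^2d\phi/dE$ by $2\times10^{-7}(E/10\,{\rm TeV})^{-1.7}$ and take $1.44\times10^{-8}(E/100\,{\rm TeV})^{-0.28}$ for the astrophysical one \cite{Stettner}. Together they carry $1.3\times10^{-7}$ above threshold. With $Q/E\lesssim5\times10^{-10}\,{\rm GeV^{-1}}$, this is less than $10^{-3}$ events per ${\rm km^2\,yr}$ in a $0.2^\circ$ cone. Hadronic emission from the galactic center itself \cite{HAWCIC} would be an additional background and would raise the required exposure.

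\section{Limits from air shower data}
\label{sec:auger}

The saturated energy flux does not depend on $m_\chi$, so it can be tested at whichever energy has the best flux limit. The Pierre Auger Observatory searched the direction of the galactic center for photons between $E_1=10^{17.3}$ eV and $E_2=10^{18.5}$ eV \cite{Auger}. It found 2 events within $1^\circ$, with $2.048$ expected. The 95\% CL limit for an $E^{-2}$ spectrum is $0.024\,{\rm km^{-2}yr^{-1}}$, or
\begin{equation}
E^2\frac{d\phi_{\rm lim}}{dE}=K=0.0162\ {\rm eV\,cm^{-2}s^{-1}}.
\end{equation}
Our source has a radius of $0.07^\circ$ and is point-like for this search. The photon attenuation length in the band is at least 90 kpc \cite{Auger}, so we multiply the signal by $0.91$.

To apply the limit to other spectra, we assume that the exposure does not decrease with energy in the band. This agrees with the stronger limits that \cite{Auger} reports for harder spectra. Let $\phi(E,E_2)$ be the number flux between $E$ and $E_2$, and define, for the attenuated signal at saturation,
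\begin{equation}
\mu=\inf_{E_1\le E<E_2}\frac{\phi(E,E_2)}{\phi_{\rm lim}(E,E_2)}.
\end{equation}
A non-decreasing exposure is a positive superposition of step functions. The signal therefore produces at least $P\mu$ times the allowed number of events, and $P\mu>1$ is excluded.

The ratio in $\mu$ is a weighted mean over $[E,E_2]$ of the ratio $q$ of the two differential spectra. If $q$ has a single peak, this mean can only rise and then fall as $E$ is lowered. Hence $\mu$ is the smaller of $q(E_2)$ and the full-band ratio.

For $Y\to\gamma\gamma$ with $E_Y\ge E_2$, the full-band ratio is the smaller one. For the Moore profile,
\begin{equation}
\label{eq:mugg}
\mu=\frac{0.91F}{K}\,\frac{2E_1E_2}{E_Y^2}=6.74\left(\frac{5.1\times10^9\ {\rm GeV}}{m_\chi}\right)^2 .
\end{equation}
The $b\bar b$ and $W^+W^-$ channels are treated in appendix \ref{app:channels}.

To convert $\mu$ into a cross-section, let $\zeta$ be the value of $z$ in the middle zone of Table \ref{tab:zones}. Then
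\begin{equation}
\sigma_{\chi n}=6.67\times10^{-52}\,\zeta\,\frac{m_\chi}{\rm GeV}\ {\rm cm^2},
\end{equation}
\begin{equation}
P\ge0.394\,p(0.330\,\zeta)+0.438\,p(\zeta)+0.168\,p(1.63\,\zeta).
\end{equation}
For $\zeta=0.30$, $1.5$ and $1.9$ the right-hand side is $0.149$, $0.503$ and $0.572$. These values exceed $1/\mu$ for the three rows of Table \ref{tab:limits}.

\begin{table}[t]
\centering
\begin{tabular}{||l|c|c|c|c||}
\hline
Channel & Masses with $\mu>1$ (GeV) & Reference mass (GeV) & $\mu$ & Limit on $\sigma_{\chi n}$ (${\rm cm^2}$)\\
\hline\hline
$\gamma\gamma$ & $5.1\times10^{9}$--$1.3\times10^{10}$ & $5.1\times10^{9}$ & 6.74 & $1.0\times10^{-42}$\\
$b\bar b$ & $3.7\times10^{10}$--$1.3\times10^{11}$ & $5.5\times10^{10}$ & 2.07 & $5.5\times10^{-41}$\\
$W^+W^-$ & $2.7\times10^{10}$--$9.8\times10^{10}$ & $4.0\times10^{10}$ & 1.77 & $5.0\times10^{-41}$\\
\hline
\end{tabular}
\caption{95\% CL exclusions for the Moore profile, for SI or SD scattering on neutrons. The last two columns are evaluated at the reference mass.}
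\label{tab:limits}
\end{table}

Extrapolated linearly in mass, the LZ limits \cite{LZ} are approximately $3\times10^{-50}\,(m_\chi/{\rm GeV})\,{\rm cm^2}$ for SI scattering and $5\times10^{-45}\,(m_\chi/{\rm GeV})\,{\rm cm^2}$ for SD scattering on neutrons. The three entries of Table \ref{tab:limits} improve on the first by factors of about 150, 30 and 24. They improve on the second by six to seven orders of magnitude.

The two-photon exclusion extends to the NFW halo in its maximally heated state, Eq.\,\eqref{eq:fk}. Only stars with $v_*<\sqrt3\,v_m$ contribute positively to Eq.\,\eqref{eq:ball}, and Table \ref{tab:steps} has $v_m\le675$ km/s at $r\ge0.1$. All encounters needed for Eq.\,\eqref{eq:floor} therefore have $u<1845$ km/s, and a loss of $1.9\times10^{-5}m_\chi$ captures them. Now suppose that
\begin{equation}
\label{eq:nfwlim}
\sigma_{\chi n}\ge10^{-49}\,(m_\chi/{\rm GeV})\ {\rm cm^2}.
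\end{equation}
Every trajectory with $y\ge1/2$ then loses at least $2.3\times10^{-5}m_\chi$ on average. Fluctuations are negligible, since there are more than $10^5$ collisions. At least three quarters of these encounters end in capture, and Eq.\,\eqref{eq:mugg} gives a signal of at least $2.2\,(5.1\times10^9\,{\rm GeV}/m_\chi)^2$ times the limit.

The range \eqref{eq:nfwlim} is thus excluded for $m_\chi=(5.1$--$7.5)\times10^9$ GeV. It starts more than four orders of magnitude below the SD direct detection limit. With $\J^{\rm old}_{\rm NFW}$ one would find $\mu<0.1$ and no exclusion.

\section{Conclusions}
\label{sec:conclusion}

Within the isotropic Fokker--Planck model, the saturated capture rate of the galactic center neutron stars is smallest for one explicit distribution. For an initial NFW halo and benchmark heating, that minimum exceeds the rate used in \cite{BMR} by a factor above 30. The neutrino yield of a kilometre-sized detector rises by a factor above 60. Published air shower data already exclude cross-sections below direct detection limits at masses up to $10^{11}$ GeV, including two of the decay channels of \cite{BMR}.

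We have not lowered the nominal TeV--PeV curve of \cite{BMR} for the Moore profile. Section \ref{sec:nu} shows that its event sample cannot reach that curve in a decade. Our exclusions also need photons, so they do not apply to $Y\to\nu\bar\nu$.

The results depend on the stated models. Eq.\,\eqref{eq:floor} does not cover a halo whose cusp was erased by a merger. The ``Fiducial'' NS model is 3--4 times sparser \cite{Leane}, which would leave only the Moore two-photon exclusion. Nucleon form factors also weaken capture \cite{Bell}. A dipole form factor with a 1 GeV scale gives an energy loss about 30--60 times smaller than we have used. That would remove most of the SI gain in Table \ref{tab:limits}, but leave an SD gain of more than four orders of magnitude. Neither the NS normalisation nor the form factor changes the factor 33 gained in Eq.\,\eqref{eq:floor}.

\appendix

\section{Path length inside the star}
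\label{app:path}

Here $r$ is the areal radius inside the star. For uniform density, $g_{rr}=w^{-2}$ and $\sqrt B=(3w_R-w)/2$, where $w=(1-2GMr^2/R^3)^{1/2}$ and $w_R=0.746$. A particle falling from rest at infinity has local momentum per unit mass $\Pi=[(1-B)/B]^{1/2}$, which decreases outwards. Put $\varrho=r\,\Pi(r)/\Pi(R)$ and $k=w^{-1}dr/d\varrho$. Then
\begin{equation}
\frac1k=w\,\frac{\Pi(r)}{\Pi(R)}\left[1-\frac{1-w^2}{w\,(3w_R-w)(1-B)}\right].
\end{equation}
Because $w\le1<3w_R/2$, the fraction in the bracket increases outwards. It reaches $1/(2B_R)<1$ at the surface. Hence $k$ is positive and increasing in $\varrho$.

A trajectory turns around at $\varrho_0=Rj/j_m$, where $R^2-\varrho_0^2=R^2y^2$. Its proper length inside the star is
\begin{equation}
\ell=2\int_{\varrho_0}^R\frac{k\,\varrho\,d\varrho}{\sqrt{\varrho^2-\varrho_0^2}}=2Ry\int_0^1k\Big(\sqrt{\varrho_0^2+\alpha^2R^2y^2}\Big)\,d\alpha .
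\end{equation}
The argument of $k$ is at least $\alpha R$. Therefore $\ell\ge2y\int_0^Rk\,d\varrho=2y\int_0^Rdr/w\ge2Ry$.

\section{Limits for hadronic decay channels of the mediator}
\label{app:channels}

We take $m_Y=2$ TeV, as in \cite{BMR}, and use the standard photon yields $dN_0/dx_0=a\,x_0^{-3/2}e^{-bx_0}$. The parameters are $(a,b)=(1.0,10.7)$ for $b\bar b$ and $(0.73,7.76)$ for $W^+W^-$ \cite{BUB,FMW}. These fits overestimate the number of soft photons, so we discard $x_0<0.01$. The tail of the fits beyond $x_0=1$ is negligible.

With $\theta=bx$ and $\theta_c=0.01\,b$, Eq.\,\eqref{eq:spec} gives
\begin{equation}
q=q_0\,\theta^2\,\Gamma\big(-\tfrac32,\max(\theta,\theta_c)\big),\qquad q_0=\frac{0.91F}{K}\frac{a}{\sqrt b}.
\end{equation}
For the Moore profile, $q_0=16.3$ for $b\bar b$ and $14.0$ for $W^+W^-$. The logarithmic slope of $\Gamma(-\frac32,\theta)$ is $-[\int_1^\infty\alpha^{-5/2}e^{-\theta(\alpha-1)}d\alpha]^{-1}$, which is negative and decreasing. So $q$ is log-concave in $\ln E$ and has a single peak.

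Let $\theta_i=bE_i/E_Y$ and $\tilde\theta=\max(\theta_1,\theta_c)$. The full-band ratio is
\begin{equation}
\bar q=\frac{q_0\,\theta_1}{1-E_1/E_2}\Big[\Gamma(-\tfrac12,\tilde\theta)-\theta_1\Gamma(-\tfrac32,\tilde\theta)-\Gamma(-\tfrac12,\theta_2)+\theta_2\Gamma(-\tfrac32,\theta_2)\Big],
\end{equation}
and $\mu=\min[\bar q,\,q(E_2)]$. The values for $b\bar b$, with those for $W^+W^-$ in parentheses, are as follows.
\begin{itemize}
\item At $\theta_2=0.4$, $\mu=\bar q=1.11$ $(1.22)$.
\item At $\theta_2=1$, $\bar q=2.44$ $(2.36)$ and $\mu=q(E_2)=2.07$ $(1.77)$.
\item At $\theta_2=1.5$, $\mu=q(E_2)=1.28$ $(1.10)$.
\end{itemize}
As a convolution of log-concave functions, $\bar q$ is log-concave in $\ln\theta_2$, and so is $\mu$. Hence $\mu>1$ throughout $0.4\le\theta_2\le1.5$. The relation $m_\chi=bE_2/(\theta_2\sqrt{B_0})$ gives the masses in Table \ref{tab:limits}, with $\theta_2=1$ as the reference point.

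\end{document}
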